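# Aperiodic points in three-dimensional shifts of finite type, and a linear bound in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandjean, Hellouin de Menibus and Vanier proved that a $\mathbb Z^2$-subshift whose points have arbitrarily large least periods contains an aperiodic point. We prove that the same holds for $\mathbb Z^3$-subshifts of finite type. We deduce that the aperiodic Domino problem for these subshifts is $\Pi^0_1$-complete, which settles a conjecture of Callard and Hellouin de Menibus. In the plane, we replace the superpolynomial bound of the original theorem by a linear bound, optimal up to a constant factor.

## 1. Introduction

A *period* of a configuration $x\in A^{\mathbb Z^d}$, with $A$ finite, is a nonzero vector $p$ such that $x(z+p)=x(z)$ for all $z$. A configuration without periods is *aperiodic*. A pair $(z,z+p)$ with $x(z)\ne x(z+p)$ is a *break* of $p$. All distances use the sup norm.

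A subshift has *bounded periods* if there is a finite set $P$ such that each of its points has a period in $P$. Such a subshift has no aperiodic point. This paper concerns the converse.

### Previous results

Grandjean, Hellouin de Menibus and Vanier [GHV, Theorem 1] proved the converse for $d=2$. If a $\mathbb Z^2$-subshift does not have bounded periods, it contains a point in which every $p\ne0$ has a break within distance $f(\|p\|)$ of the origin. Their function $f$ is computable but, as they note, not polynomial. I know of no later improvement of it. They also gave a counterexample in dimension three, and left open the case of subshifts of finite type (SFTs) in dimension at least three.

The *aperiodic Domino problem* asks whether a given subshift contains an aperiodic point. By [GHV] it is $\Pi^0_1$-complete for $\mathbb Z^2$-SFTs. Callard and Hellouin de Menibus [CH] proved that it is $\Sigma^1_1$-complete for sofic subshifts when $d\ge3$, and for SFTs when $d\ge4$. They left $\mathbb Z^3$-SFTs as the one open case, and conjectured that the problem is arithmetical there.

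### New results

**Theorem 1.** *A $\mathbb Z^3$-SFT that does not have bounded periods contains an aperiodic point.*

**Theorem 2.** *The aperiodic Domino problem for $\mathbb Z^3$-SFTs is $\Pi^0_1$-complete.*

**Theorem 3.** *A $\mathbb Z^2$-subshift that does not have bounded periods contains a point in which every $p\neq0$ has a break $(z,z+p)$ with $\|z\|\le32\|p\|$. The bound $32\|p\|$ cannot be replaced by $C\|p\|$ for any $C<1/2$.*

Theorem 1 extends neither to sofic $\mathbb Z^3$-subshifts nor to $\mathbb Z^d$-SFTs with $d\geq4$. Indeed, having bounded periods is an arithmetical property, so an extension would contradict [CH].

Theorem 1 makes no claim about the location of the breaks, and no bound independent of the SFT is possible. To see this, take the alphabet $\{0,1,2\}$. Require the 1s to form lines parallel to $e_1$, the 2s to form lines parallel to $e_2$, and the 1s to be at distance at least $k$ from the 2s. Two skew lines give an aperiodic point. But every break of $e_1$ involves a 2, and every break of $e_2$ involves a 1.

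Theorem 3 is proved in Section 3. It is a planar analogue of the critical factorization theorem for words [CV]. The proof of Theorem 1 splits into two cases. Configurations with wide periodic tubes in three independent directions are treated in Section 5, and configurations made of periodic layers in Section 6. Section 4 provides the lemma that reduces the problem to these cases.

The use of products of difference operators and of periodic decompositions follows Kari and Szabados [KS]. Lemma 7 adapts the ball-translation argument of [GHV]. The only result on aperiodic points used without proof is the easy hardness half of Theorem 2.

## 2. Tools

We identify finite alphabets with sets of integers. Write $B(z,r)$ for the lattice ball of radius $r$ about $z$, and $B_r=B(0,r)$. A ball of $x$ *has period $p$* if it contains no break of $p$.

Put $\sigma^qf(z)=f(z+q)$ and $\Delta_q=\sigma^q-1$. A *difference product* is an operator $Q=\Delta_{q_1}\cdots\Delta_{q_k}$ with all $q_i\ne0$. Set
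$$|Q|=\sum_i\|q_i\|,\qquad Q^{(N)}=\Delta_{Nq_1}\cdots\Delta_{Nq_k}.$$
We say that $Q$ *kills* $f$ if $Qf=0$.

A map $F:A^{B_r}\to\mathbb Z$ defines the *local function* $F(x):z\mapsto F((\sigma^zx)|_{B_r})$ of $x$, of radius $r$.

For $u\ne0$, we say that $x$ has a *$u$-tube of radius $\rho$* if $\Delta_ux$ vanishes within distance $\rho$ of some real affine line parallel to $u$. That line is the *axis* of the tube.

For a pattern $w\in A^{B_\rho}$, let $O(w)=\{z:(\sigma^zx)|_{B_\rho}=w\}$ be its set of occurrences in $x$, and let $1_w$ be the indicator function of $O(w)$. Given $q\neq 0$, put $E_\pm=\{z\in O(w):z\pm q\notin O(w)\}$. Then
$$\Delta_q1_w=\sigma^q1_{E_-}-1_{E_+}.\tag{1}$$
For $n\ge\|q\|$, each of $E_\pm$ is the disjoint union of the sets $O(w')$, where $w'$ ranges over a list, independent of $x$, of extensions of $w$ to $B_{\rho+n}$. Each such $w'$ contains a break of $q$. No two points of $E_+$ differ by $q$, and likewise for $E_-$.

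**Lemma 4.**

(a) *If $Q$ kills $f$, it still does so after its vectors are replaced by nonzero integer multiples.*

(b) *If $f$ is bounded and $\Delta_q^2f=0$, then $\Delta_qf=0$. Hence, in a difference product killing a bounded function, two factors with parallel vectors can be merged into one, whose vector is a common multiple.*

(c) *Suppose $Q$ kills $f:\mathbb Z^3\to\mathbb Z$, and $f$ vanishes within distance $|Q|$ of each plane in a family of affine planes. If every vector of $Q$ is transversal to some plane of the family, then $f=0$.*

*Proof.* (a) The operator $\Delta_{nq}$ is a multiple of $\Delta_q$.

(b) A bounded arithmetic progression is constant.

(c) The function $\Delta_{q_2}\cdots\Delta_{q_k}f$ is $q_1$-periodic and vanishes within distance $\|q_1\|$ of a plane transversal to $q_1$. Every $q_1$-orbit meets that slab, so the function is zero. Conclude by induction on $k$. ∎

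**Lemma 5.** *Let $X$ be a $\mathbb Z^d$-subshift without aperiodic points. For every $r$, some difference product $Q_r$ kills all local functions of radius $r$ of all points of $X$.*

*Proof.* Call a pattern $w$ *free* if no single difference product kills $1_w$ for all $x\in X$. Local functions of radius $r$ are linear combinations of finitely many functions $1_w$, so it suffices to show that no pattern is free.

Suppose $w$ is free and $q\ne0$. If none of the extensions $w'$ associated with (1) were free, one difference product would kill $\Delta_q1_w$ for all $x\in X$, contradicting freeness. So $w$ has a free extension containing a break of $q$.

Repeat this for every nonzero $q$ in turn. Free patterns occur in $X$, so the limit of these nested patterns is an aperiodic point of $X$, a contradiction. ∎

Lemmas 5 and 4(b) give the following known fact; compare [BDJ, Theorem 3.8].

**Corollary 6.** *If all points of a $\mathbb Z$-subshift are periodic, then they have a common period, and the subshift is finite.*

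**Lemma 7.** *Let $P\subset\mathbb Z^d$ be a finite nonempty set of pairwise non-parallel nonzero vectors. Let $c=\max_{p\in P}\|p\|$, and let $\rho\ge c$ be an integer. Suppose that every ball of $x$ of radius $\rho+2c|P|$ has a period in $P$.*

(a) *There is $P'\subseteq P$ such that every ball of radius $\rho$ has a period in $P'$, and $x$ has a $p$-tube of radius $\rho$ for every $p\in P'$.*

(b) *If $d=2$, then $x$ has a period in $P$.*

*Proof.* Put $r_k=\rho+2ck$. Choose a minimal $P'\subseteq P$ such that every ball of radius $r_{|P'|}$ has a period in $P'$, and let $k=|P'|$.

For $p\in P'$, minimality gives a ball $B(z_p,r_{k-1})$ with no period in $P'\setminus\{p\}$. Wherever its pattern occurs, the concentric ball of radius $r_k$ must have period $p$. The pattern therefore occurs again at offsets $\pm p$. Thus it occurs at every point of $z_p+\mathbb Zp$, and all the balls $B(z_p+np,r_k)$ have period $p$. This gives the tube.

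Let $d=2$. If $P'$ contained distinct vectors $p,q$, the progressions $z_p+\mathbb Zp$ and $z_q+\mathbb Zq$ would come within distance $c$ of each other. One ball of radius $r_k$ would contain both patterns and have no period in $P'$. So $P'$ consists of one vector, which is a period of $x$. ∎

## 3. Proof of Theorem 3

The upper bound follows from the next proposition, by translating $z_0$ to the origin and taking a limit point as $K\to\infty$.

**Proposition 8.** *Let $N=2^K$, and suppose $x\in A^{\mathbb Z^2}$ has no period of norm at most $N\cdot N!$. There is $z_0$ such that every $p$ with $0<\|p\|<N$ has a break $(z,z+p)$ with $\|z-z_0\|\le32\|p\|$.*

*Proof.* Let $t\in[0,\infty]$ be the supremum of the radii of the $u$-tubes of $x$ with $0<\|u\|\le N$. Tubes of radius zero exist, since an axis can miss the lattice. Fix such a tube, with vector $u$, axis $L$ and radius $\tau$. Choose it so that $\tau>t-1$ if $t<\infty$, and $\tau\ge20N$ otherwise. Put $v=N!\,u$.

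Call a pattern $w$ *live* if $O(w)$ is not $v$-periodic. Some pattern of radius zero is live, because $v$ is not a period of $x$. A union of $v$-periodic sets is $v$-periodic, so a live pattern has live extensions of every larger radius.

**Breaking one vector.** Let $1\le n<N$. Call an integer $\rho$ *$n$-exceptional* if
$$\tau-n/2<\rho\le t+n/2.$$
If $t<\infty$, there are at most $n+1$ such integers, and they are consecutive. If $t=\infty$, all of them exceed $16N$.

Let $w$ be live, of radius $\rho$ that is not $n$-exceptional, and let $0<\|q\|\le n$. We claim that $w$ has a live extension of radius $\rho+n$, no two of whose occurrences differ by $q$. By (1), it suffices to show that $\Delta_v\Delta_q1_w\ne0$. Suppose instead that the nonzero function $h=\Delta_v1_w$ is $q$-periodic.

If $q$ is parallel to $u$, then $v$ is an integer multiple of $q$. Thus $\Delta_v^21_w=0$, and Lemma 4(b) gives $h=0$, a contradiction.

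Otherwise every $q$-orbit passes within distance $n/2$ of $L$. Since $h$ vanishes within distance $\tau-\rho$ of $L$, we get $\tau-\rho<n/2$. Moreover, $h$ is constantly $1$ or constantly $-1$ on some $q$-orbit, so $O(w)$ contains an orbit $z+\mathbb Zq$. Then $\Delta_qx$ vanishes on all the balls $B(z+kq,\rho)$, and hence within distance $\rho-n/2$ of $z+\mathbb Rq$. So $\rho-n/2\le t$. Thus $\rho$ is $n$-exceptional, a contradiction. The claim follows.

**Doubling the separation.** Call $w$ *$m$-sparse* if distinct points of $O(w)$ are at distance at least $m$. Suppose $w$ is live and $m$-sparse, of radius $\rho\le16(m-1)$, where $2m\le N$. Put $n=2m-1$, and extend $w$ to a live pattern $w'$ of radius $\rho+n$. The set
$$S=\{q:0<\|q\|\le n,\ z+q\in O(w)\}$$
is the same for all $z\in O(w')$.

The intervals $[-n,-m]$, $[-m+1,-1]$, $[0,m-1]$ and $[m,n]$ divide $B_n$ into sixteen boxes, some possibly empty. By sparseness, each box contains at most one point of $S$, and the four central boxes contain none. So $|S|\le12$. Every nonzero difference of norm at most $n$ between points of $O(w')$ lies in $S\cap(-S)$, which consists of at most six pairs $\pm q$.

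Apply the claim to one vector from each pair in turn. If the current radius is $n$-exceptional, first increase it by at most $n+1$ to pass the exceptional interval. This happens at most once. We obtain a live $2m$-sparse extension of $w$, of radius at most
$$\rho+n+6n+(n+1)\le16(2m-1).$$

**Conclusion.** By induction there are nested live patterns $w_0,\dots,w_K$, where $w_k$ is $2^k$-sparse and has radius less than $16\cdot2^k$. Choose $z_0\in O(w_K)$. If $2^{k-1}\le\|p\|<2^k$, then $z_0\in O(w_k)$ and $z_0+p\notin O(w_k)$. This gives a break $(z,z+p)$ with $\|z-z_0\|<16\cdot2^k\le32\|p\|$. ∎

**The lower bound.** Let $X$ consist of all $y\in\{0,1\}^{\mathbb Z^2}$ for which there are sets $C_0\supset C_1\supset\cdots$, with $C_k$ a coset of $2^k\mathbb Z^2$, such that $y\equiv k\pmod 2$ on $C_k\setminus C_{k+1}$. By compactness, $X$ is a nonempty subshift. All its points are aperiodic: a vector in $2^k\mathbb Z^2\setminus2^{k+1}\mathbb Z^2$ has a break at every point of $C_{k+1}\setminus C_{k+2}$.

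Fix $y\in X$. Suppose that, for all large $k$, both $2^ke_1$ and $2^ke_2$ have a break with an endpoint of norm less than $2^{k-1}$. A break of either vector has both endpoints in $C_k$ and one in $C_{k+1}$. The coset $C_k$ has at most one point of norm less than $2^{k-1}$, so the two breaks share such an endpoint $c_k$.

Their other endpoints are incongruent modulo $2^{k+1}\mathbb Z^2$, so $c_k\in C_{k+1}$. Hence $c_k$ is eventually a constant $c$ lying in every $C_k$. For large $k\equiv y(c)\pmod2$, both points $c\pm2^ke_1$ then have colour $y(c)$, a contradiction.

So for infinitely many $p$, both endpoints of every break of $p$ have norm at least $\|p\|/2$. This completes the proof of Theorem 3. ∎

## 4. Points with one direction of periodicity

The next lemma says that a finite part of such a point forces an infinite tube.

**Lemma 9.** *Let $X$ be a $\mathbb Z^3$-subshift without aperiodic points, and let $y\in X$ have stabilizer $\mathbb Zu$, with $u\ne0$. For every $\rho$ there is $R$ such that any $x\in X$ agreeing with $y$ on $B_R$ agrees with $y$ within distance $\rho$ of the line $\mathbb Ru$.*

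*Proof.* Call a difference product *transverse* if none of its vectors is parallel to $u$.

**Step 1: some local function of $y$ is killed by no transverse product.** If $y$ itself has this property, we are done. Otherwise let $\Delta_{p_1}\cdots\Delta_{p_m}$ be a transverse product killing $y$, with $m$ minimal. The assumption on the stabilizer gives $m\ge2$.

The vectors $p_1,p_2,u$ are independent. Otherwise $ap_1\equiv bp_2\pmod{\mathbb Zu}$ for some nonzero integers $a,b$. Then $\Delta_{ap_1}=\Delta_{bp_2}$ on $u$-periodic functions, and Lemma 4(a),(b) would reduce $m$. Let $\Gamma$ be the finite-index subgroup generated by $p_1,p_2,u$.

For $i=1,2$, the function $g_i=\prod_{j\ne i}\Delta_{p_j}y$ has periods $u$ and $p_i$. No nonzero multiple of $p_2$ is a period of $g_1$, since merging factors would again reduce $m$. As $\Gamma$ has finitely many cosets, some sequence $\alpha(n)=g_1(z_1+np_2)$ is therefore not periodic. Similarly, some sequence $\beta(n)=g_2(z_2+np_1)$ is not periodic.

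A finite-valued two-sided sequence satisfying a nontrivial linear recurrence is periodic, since a window of fixed length determines it in both directions. So the shifts of $\alpha$ are linearly independent, as are those of $\beta$.

The local function $h=\sigma^{z_1}g_1\cdot\sigma^{z_2}g_2$ satisfies
$$h(ap_1+bp_2+cu)=\beta(a)\alpha(b).$$
Suppose a transverse product kills $h$. By Lemma 4(a), we may assume its vectors lie in $\Gamma$. It then acts on $\beta(a)\alpha(b)$ as a nonzero Laurent polynomial in the shifts of $a$ and $b$. This contradicts linear independence.

**Step 2: propagation.** Write $F(y)$ for the local function given by Step 1. By Lemmas 5 and 4(b), there are a transverse product $Q$ and a nonzero integer multiple $v$ of $u$ such that $\Delta_vQF(x)=0$ for all $x\in X$. Put $G(x)=QF(x)$. This local function is $v$-periodic for every $x\in X$, while $G(y)$ has no period outside $\mathbb Ru$.

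The set $K=\{x\in X:G(x)=G(y)\}$ is compact and $\sigma^v$-invariant. Each of its points has a period. That vector is also a period of $G(y)$, so it is parallel to $u$.

Let $T$ be the set of lattice points within distance $\rho$ of $\mathbb Ru$, and let $D$ be a finite fundamental domain for translation by $v$ on $T$. The restrictions to $T$ of the points of $K$ form a $\mathbb Z$-subshift over $A^D$, all of whose points are periodic. By Corollary 6, these restrictions have a common period $v'\in\mathbb Zv$.

Thus $K$ lies in the open set
$$C=\{x\in X:\Delta_{v'}x=0\text{ on }D\}.$$
By compactness, there is $n$ such that $C$ contains every $x\in X$ with $G(x)=G(y)$ on $B_n$.

Suppose $x\in X$ agrees with $y$ on a sufficiently large ball. Then $G(\sigma^{kv}x)=G(x)=G(y)$ on $B_n$ for every $k\in\mathbb Z$. So every $\sigma^{kv}x$ lies in $C$, and $x|_T$ is $v'$-periodic. If the ball also contains a fundamental domain for translation by $v'$ on $T$, then $x|_T=y|_T$. ∎

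## 5. Three independent tubes

**Proposition 10.** *Let $X$ be a $\mathbb Z^3$-SFT, let $u_1,u_2,u_3\in\mathbb Z^3$ be independent, and let $(Q_r)_{r\ge0}$ be difference products. From these data one can compute integers $\rho$ and $M$ with the following property.*

*Suppose that, for each $r\le\rho$, the product $Q_r$ kills all local functions of radius $r$ of all points of $X$. Then every $x\in X$ having a $u_i$-tube of radius $\rho$ for $i=1,2,3$ has a period of norm at most $M$.*

We first write $x$ as a triply periodic background plus periodic pieces with distant supports. We then use the finite type hypothesis to show that at most one piece is nonzero.

### 5.1. Conventions

Fix $x$ as in the statement, with tube axes $L_1,L_2,L_3$. By Lemma 4(b), $x$ is killed by a product $\Delta_{p_1}\cdots\Delta_{p_m}$ computed from $Q_0$, with $m\geq1$ and the $p_j$ pairwise non-parallel.

The *$j$-planes* are the affine planes $L_i+\mathbb Rp_j$ with $u_i$ not parallel to $p_j$. Since the $u_i$ span $\mathbb R^3$, the $j$-planes are not all parallel. Consequently, **every vector not parallel to $p_j$ is transversal to some $j$-plane.**

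We use parameters $s\le s'\le\rho$, each chosen large enough in terms of the preceding ones and the data. The notation $O(1)$ denotes a bound computable from the data and independent of $x$, the axes, and these three parameters. All thresholds below are computable. *Near* means within distance $s'-O(1)$, where the $O(1)$ may increase from one line to the next.

We need three observations.

**(A)** *If $r\le\rho$, then $Q_r^{(N)}$ kills every linear combination of radius-$r$ local functions of a point of $X$ whose coefficients are $N\mathbb Z^3$-periodic functions.*

This follows from Lemma 4(a), because $Q_r^{(N)}$ commutes with multiplication by the coefficients.

**(B)** *Suppose finitely many subsets of $\mathbb Z^3$ are at mutual distances greater than $s$, and each is at distance greater than $s$ from some plane. Then some ball of radius $\lfloor s/2\rfloor-1$ misses them all.*

If one set is nonempty, the distance to it takes the value $0$ and a value at least $s-1$. It changes by at most one between neighbouring points. Centre the ball where it equals $\lfloor s/2\rfloor$.

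**(C)** *Let $h$ be $p_j$-periodic and let $N=O(1)$. Suppose $h$ vanishes near one $j$-plane, and $\Delta_{Nu_i}h$ vanishes near $L_i$ whenever $u_i$ is not parallel to $p_j$. Then $h$ vanishes near every $j$-plane.*

By $p_j$-periodicity, $h$ is $Nu_i$-periodic near $\Pi=L_i+\mathbb Rp_j$. Suppose $h$ vanishes near a $j$-plane $\Pi'$ not parallel to $\Pi$. Then $u_i$ is transversal to $\Pi'$, so every $Nu_i$-orbit passes near $\Pi'$. Hence $h$ vanishes near $\Pi$. Two applications of this argument reach every $j$-plane.

### 5.2. Splitting the configuration

Let $J\subseteq\{1,\dots,m\}$. An *$(N,s)$-splitting over $J$* of a function $f$ is an expression
$$f=b+\sum_{j\in J}f_j$$
in integer-valued functions such that:

- $b$ is $N\mathbb Z^3$-periodic;
- $f_j$ is $p_j$-periodic and vanishes within distance $s$ of every $j$-plane;
- the supports of the $f_j$ are at mutual distances greater than $s$.

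Put $f^J=\prod_{k\notin J}\Delta_{p_k}x$. This is a local function of $x$ of radius $O(1)$, its values are $O(1)$, and it is $u_i$-periodic near $L_i$.

**Claim.** *For each nonempty $J$ there is $N_J=O(1)$ such that, for every $s$, the function $f^J$ has an $(N_J,s)$-splitting over $J$, provided $\rho$ is large enough in terms of $s$.*

*Proof.* We use induction on $|J|$. We may assume that $s$ is large. Write $f=f^J$.

**Base case: $J=\{j\}$.** Here $f$ is $p_j$-periodic. Choose $u,u'$ among the $u_i$ so that $p_j,u,u'$ are independent, and let $\Pi,\Pi'$ be the corresponding $j$-planes. Then $f$ is $u$-periodic near $\Pi$ and $u'$-periodic near $\Pi'$.

Choose a real point $z_0\in\Pi\cap\Pi'$. For a lattice point $z=z_0+\alpha p_j+\beta u+\gamma u'$, define
$$b(z)=f(z-\lfloor\beta\rfloor u-\lfloor\gamma\rfloor u').$$
This function has periods $p_j,u,u'$, so it is $N\mathbb Z^3$-periodic for some $N=O(1)$.

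The point $z-\lfloor\beta\rfloor u$ is within distance $\|u\|$ of $\Pi'$. Hence, for $z$ near $\Pi$,
$$f(z)=f(z-\lfloor\beta\rfloor u)=b(z).$$
By (C), the function $f_j=f-b$ vanishes near every $j$-plane. This is the required splitting.

**Inductive step: $|J|\ge2$.** Let $N$ be a common multiple of the numbers $N_{J\setminus\{k\}}$. For each $k\in J$, take an $(N,s')$-splitting
$$\Delta_{p_k}f=f^{J\setminus\{k\}}=b^k+\sum_{j\in J}g_j^k,\qquad\text{where }g_k^k=0.$$
Let $V$ be the real span of $\{p_j:j\in J\}$. It is a plane or all of $\mathbb R^3$.

*(i) Compatibility.* For $j,k,l\in J$ we have
$$\Delta_{p_l}g_j^k=\Delta_{p_k}g_j^l.\tag{2}$$
Indeed, fix $k,l$, and let $d_j$ be the difference of the two sides. It is $p_j$-periodic and vanishes near every $j$-plane. The sum $\sum_jd_j=\Delta_{p_k}b^l-\Delta_{p_l}b^k$ is $N\mathbb Z^3$-periodic. Choose $\lambda\in N\mathbb Z^3$ not parallel to $p_j$. Then $\Delta_\lambda\prod_{j'\in J\setminus\{j\}}\Delta_{p_{j'}}$ kills $d_j$, so $d_j=0$ by Lemma 4(c).

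*(ii) Construction of the pieces.* For each $j\in J$, choose a $j$-plane $\Pi_j$ as follows.

- If $V$ is a plane, fix $i_0$ with $u_{i_0}\notin V$ and put $\Pi_j=L_{i_0}+\mathbb Rp_j$. Every $p_k$ with $k\in J\setminus\{j\}$ is transversal to $\Pi_j$.
- If $V=\mathbb R^3$, choose any $j$-plane.

In either case, some $p_k$ with $k\in J$ is transversal to $\Pi_j$. Each $p_k$-orbit meets the slab of radius $s'$ about $\Pi_j$ in a nonempty interval, on which $g_j^k=0$. Summing along these orbits defines an integer-valued function $f_j$ that vanishes on the slab and satisfies $\Delta_{p_k}f_j=g_j^k$.

For $l\in J$, the function $\Delta_{p_l}f_j-g_j^l$ vanishes near $\Pi_j$. By (2) it is $p_k$-periodic, so it is zero. Thus
$$\Delta_{p_l}f_j=g_j^l\qquad(l\in J).\tag{3}$$
In particular, $f_j$ is $p_j$-periodic.

Suppose $V=\mathbb R^3$. For some $N'=O(1)$, each $N'u_i$ is an integer combination of the $p_l$ with $l\in J$. By (3), $\Delta_{N'u_i}f_j$ is a signed sum of translates of the $g_j^l$ by vectors of norm $O(1)$. So (C) applies, and $f_j$ vanishes near every $j$-plane.

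In both cases we have obtained:
$$\text{for distinct }j,k\in J,\quad f_j\text{ vanishes near a plane transversal to }p_k.\tag{4}$$

*(iii) Separation of the supports.* Let $j\ne k$ and $\|t\|\le s$, and put $h=f_j\cdot\sigma^tf_k$. We must show that $h=0$. By (3),
$$\Delta_{p_j}\Delta_{p_k}h=g_j^k\cdot\sigma^tg_k^j=:G.$$
Consider the identity
$$(\Delta_{p_k}f-b^k)\cdot\sigma^t(\Delta_{p_j}f-b^j)=\sum_{j',k'\in J}g_{j'}^k\cdot\sigma^tg_{k'}^j.$$
By (A), the left side is killed by $Q_r^{(N)}$, where $r=s+O(1)$. The terms on the right have supports at mutual distances greater than $s'$.

Choose $s'\ge r+s+N|Q_r|$. Evaluating $Q_r^{(N)}$ at a point involves a set of diameter at most $N|Q_r|$, which meets at most one of these supports. Hence $Q_r^{(N)}$ kills each term separately, including $G$.

The function $G$ vanishes within distance $s'-s$ of all $j$-planes and all $k$-planes. Every nonzero vector is transversal to one of them, so $G=0$ by Lemma 4(c). Now $\Delta_{p_j}\Delta_{p_k}h=0$. For $s'$ large enough, (4) and Lemma 4(c) give $h=0$.

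*(iv) The background.* Put $b=f-\sum_{j\in J}f_j$. By (3), $\Delta_{p_k}b=b^k$ for $k\in J$. Hence $c_k=\Delta_{Np_k}b$ is integer-valued and $N\mathbb Z^3$-periodic, and
$$b(z+nNp_k)-b(z)=n\,c_k(z).$$
By (B), $b=f$ on a ball of radius $\lfloor s/2\rfloor-1$, so $|b|=O(1)$ on that ball. For large $s$, this forces $c_k=0$ on every coset of $N\mathbb Z^3$. Thus $b$ has period $Np_k$ for every $k\in J$.

If $V$ is a plane, all the $f_j$ vanish near $L_{i_0}$, so $\Delta_{u_{i_0}}b$ vanishes near $L_{i_0}$. This function is invariant under the group generated by the $Np_k$. Every orbit of that group passes within distance $O(1)$ of $L_{i_0}$, so $\Delta_{u_{i_0}}b=0$.

In both cases, $b$ is $N_J\mathbb Z^3$-periodic for some $N_J=O(1)$.

Finally, $\sum_j\Delta_{N_Ju_i}f_j=\Delta_{N_Ju_i}(f-b)$ vanishes near $L_i$. For large $s$ the summands have disjoint supports, so each vanishes near $L_i$. By (C), every $f_j$ vanishes near every $j$-plane. This proves the claim. ∎

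### 5.3. Proof of Proposition 10

Let $D$ bound the diameters of the forbidden patterns of $X$. Put $N=N_{\{1,\dots,m\}}$ and $r=D+N$. Take $s$ large in terms of $r$, $N|Q_r|$ and the $p_j$. For $\rho$ large enough, the claim gives an $(N,s)$-splitting
$$x=b+\sum_{j=1}^mf_j.$$
If at most one $f_j$ is nonzero, then $x$ has a period of norm at most $M=N\max_j\|p_j\|$. Suppose, for a contradiction, that two are nonzero, say $f_1$ and $f_2$.

By (B), $b$ agrees with $x$ on a large ball. By periodicity, every pattern of $b$ of diameter at most $D$ occurs in that ball, so $b\in X$. On each set of diameter at most $D$, the function $b+f_j$ agrees with $b$ or with $x$. So $b+f_j\in X$ as well.

For $\lambda\in N\mathbb Z^3$, let $\delta(\lambda)$ be the distance between the supports of $f_1$ and $\sigma^\lambda f_2$. We have $\delta(0)>s>r$, and $\delta(\lambda)\le N$ for some $\lambda$. A step $\pm Ne_i$ changes $\delta$ by at most $N$. So there is $\lambda$ with
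$$D<\delta(\lambda)\le r.$$
Put $g=\sigma^\lambda f_2$ and $x'=b+f_1+g$. On each set of diameter at most $D$, $x'$ agrees with $b+f_1$ or with $\sigma^\lambda(b+f_2)$. Hence $x'\in X$.

Choose $t$ with $\|t\|\le r$ and $f_1\cdot\sigma^tg\ne0$. Since $f_1g=0$,
$$(x'-b)^2\,\sigma^t(x'-b)^2=f_1^2\,\sigma^tf_1^2+g^2\,\sigma^tg^2+\Psi,$$
where
$$\Psi=f_1^2\,\sigma^tg^2+g^2\,\sigma^tf_1^2\ne0.$$
The left side is killed by $Q_r^{(N)}$, by (A). The first two terms on the right are killed by $\Delta_{p_1}\Delta_{p_2}$. So $Q_r^{(N)}\Delta_{p_1}\Delta_{p_2}$ kills $\Psi$.

But $\Psi$ vanishes within distance $s-r$ of every $1$-plane and of a translate of every $2$-plane. Every nonzero vector is transversal to one of these planes. Lemma 4(c) gives $\Psi=0$, a contradiction. ∎

## 6. Layered configurations

Let $X$ be a $\mathbb Z^3$-SFT and $H$ a rational plane through the origin. Choose a basis of $\mathbb Z^3$ in which $H\cap\mathbb Z^3=\mathbb Z^2\times\{0\}$, and call $H$ horizontal. This changes norms only by computable constant factors.

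Choose $t\ge1$ such that every forbidden pattern fits in $t+1$ consecutive heights. The *$i$-th layer* of $x$ is the $\mathbb Z^2$-configuration
$$x_i(z)=(x(z,i),\dots,x(z,i+t-1))$$
over $A^t$. Form the directed graph whose vertices are the layers of points of $X$, with an edge $x_i\to x_{i+1}$ for all $x\in X$ and all $i$. The points of $X$ correspond exactly to the bi-infinite paths. Every path extends to a bi-infinite one, and horizontal translations act on the graph.

Let $P_H$ be a finite nonempty set of pairwise non-parallel nonzero horizontal vectors. Call $x\in X$ *$P_H$-layered* if every two consecutive layers of $x$ have a common period in $P_H$.

Choose $M\geq1$ such that $M\mathbb Z^2\subseteq\mathbb Zp+\mathbb Zq$ for all distinct $p,q\in P_H$. Call a layer *plain* if it is $M\mathbb Z^2$-periodic. There are at most $|A|^{tM^2}$ plain layers.

In a $P_H$-layered point, each non-plain layer has exactly one period in $P_H$, called its *type*. Consecutive non-plain layers have the same type.

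**Lemma 11.** *Suppose every point of $X$ has a period in a set $P$, finite or infinite. If $x\in X$ has a plain layer, then $x$ has a horizontal period in $P$, or all its layers are plain.*

*Proof.* Assume that $x_0$ is plain and that $x$ has no horizontal period in $P$. Then $x$ has a non-horizontal period $w$. Consequently, any horizontal period of its upper half or of its lower half is a period of all of $x$.

Let $\lambda\in M\mathbb Z^2$. Define $x'\in X$ by $x'_i=x_i$ for $i\le0$ and $x'_i=\sigma^\lambda x_i$ for $i\ge0$. It has a period $w'\in P$. This period is not horizontal, since otherwise it would be a period of the lower half of $x$, and hence of $x$.

The function $x-x'$ vanishes on a half-space and is killed by $\Delta_w\Delta_{w'}$. By Lemma 4(c), $x=x'$. So the upper half of $x$, and hence $x$ itself, is invariant under $\lambda$. ∎

**Proposition 12.** *If $X$ has no aperiodic point, there is $M'\geq 1$ such that every $P_H$-layered point has a period $M'p$ with $p\in P_H$.*

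*Proof.* Let $\xi$ be a plain vertex and $p\in P_H$. Call $(\xi,p)$ *open upward* if some infinite path starting at $\xi$ has layers with no common period outside $\mathbb Rp$. Define *open downward* in the same way, using infinite paths ending at $\xi$.

Suppose $(\xi,p)$ is not open upward. Let $R_h$ be the set of endpoints of paths $\xi\to\eta_1\to\cdots\to\eta_h$ in which every $\eta_i$ has period $p$. We show that $\bigcup_{h\geq1}R_h$ is a finite set of doubly periodic layers.

Every element of $R_h$ is doubly periodic, since otherwise extending its path would show that $(\xi,p)$ is open upward. The set $R_h$ is compact and $M\mathbb Z^2$-invariant. Choose $v\in M\mathbb Z^2$ not parallel to $p$. Reading patterns on a fundamental domain of $\mathbb Zp+\mathbb Zv$ identifies $(R_h,\sigma^v)$ with a $\mathbb Z$-subshift whose points are all periodic. By Corollary 6, $R_h$ is finite.

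If $\bigcup_hR_h$ were infinite, König's lemma would give an infinite path from $\xi$ through pairwise distinct $p$-periodic layers. Only finitely many layers have two given independent periods. This path would therefore make $(\xi,p)$ open upward, a contradiction.

Let $\mathcal F$ consist of the plain layers, the sets $\bigcup_hR_h$ for all pairs that are not open upward, and the analogous sets for all pairs that are not open downward. It is a finite set of doubly periodic layers. Choose $M'$ such that they are all $M'\mathbb Z^2$-periodic.

Let $x$ be $P_H$-layered. It suffices to show that its layers outside $\mathcal F$ all have the same type. Suppose that $x_i,x_j\notin\mathcal F$, with $i<j$, have types $p\ne q$. There is a plain layer between them. Let $x_k$ be the first and $x_l$ the last.

The layers $x_i,\dots,x_{k-1}$ all have type $p$. Since $x_i\notin\mathcal F$, the pair $(x_k,p)$ is open downward. Similarly, $(x_l,q)$ is open upward. Join the two paths witnessing these facts by $x_k\to\cdots\to x_l$.

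The resulting point of $X$ has a plain layer. It has no horizontal period, since such a period would be parallel to both $p$ and $q$. This contradicts Lemma 11 with $P=\mathbb Z^3\setminus\{0\}$. ∎

## 7. Proof of Theorem 1

Let $X$ be a $\mathbb Z^3$-SFT without aperiodic points. Suppose that, for every $n$, some $x^{(n)}\in X$ has no period of norm at most $n$.

Pass to a subsequence such that each finite pattern occurs either in all but finitely many $x^{(n)}$, or in only finitely many. Call patterns of the first kind *persistent*. Let $Y\subseteq X$ be the subshift of configurations all of whose patterns are persistent. By compactness, every persistent pattern occurs in $Y$.

Let $U$ be the set of nonzero vectors $u$ such that some point of $Y$ has stabilizer $\mathbb Zu$.

**Case 1: $U$ spans $\mathbb R^3$.** Choose independent $u_1,u_2,u_3\in U$. Take $(Q_r)$ from Lemma 5, and then $\rho$ and $M$ from Proposition 10. By Lemma 9, for each $i$ some persistent pattern forces a $u_i$-tube of radius $\rho$. For large $n$, the point $x^{(n)}$ therefore has all three tubes. So it has a period of norm at most $M$, a contradiction.

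**Case 2: $U$ lies in a rational plane $H$.** Every point of $Y$ has a period in $H$. For stabilizers of rank one, this follows from the definition of $U$. A stabilizer of rank at least two meets $H$ nontrivially.

The pairs of layers $(y_0,y_1)$, for $y\in Y$, thus form a $\mathbb Z^2$-subshift without aperiodic points. By Theorem 3, every such pair has a period in one finite set $P_H$. Taking common multiples, we may assume its vectors are pairwise non-parallel.

For any fixed finite shape and all large $n$, every pattern of that shape in $x^{(n)}$ is persistent, and so occurs in $Y$. Applying Lemma 7(b) to pairs of consecutive layers shows that $x^{(n)}$ is $P_H$-layered for all large $n$. Proposition 12 gives these points periods of bounded norm, a contradiction. ∎

## 8. Proof of Theorem 2

The problem is $\Pi^0_1$-hard [CH, §2.3]: taking the product with a nonempty SFT whose points are all aperiodic reduces the Domino problem to it. It remains to semi-decide that a given $\mathbb Z^3$-SFT $X$ has no aperiodic point.

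Let $P$ be a finite nonempty set of pairwise non-parallel nonzero vectors. Put $c=\max_{p\in P}\|p\|$ and $Q=\prod_{p\in P}\Delta_p$. For each plane $H$ spanned by two vectors of $P$, put $P_H=P\cap H$, and use the coordinates and notation of Section 6.

**Lemma 13.** *One can compute $R_H$ with the following property. If $X$ has an aperiodic $P_H$-layered point, then it has a point $x'$ such that $x'_0$ is plain and the ball $B_{R_H}$ of $x'$ contains breaks of every vector of $P_H$ and of at least one of $Me_1,Me_2$.*

*Proof.* An aperiodic $P_H$-layered point has non-plain layers of two different types, since otherwise it has a period $Mp$ with $p\in P_H$. So it has non-plain layers $\xi,\eta$, of types $p\ne q$, separated by a nonempty run of plain layers. Deleting cycles from that run gives a point of $X$ in which the run is nonempty and has length at most $|A|^{tM^2}$. Place a layer of the run at height zero.

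The layer $\xi$ has a break $(z,z+Me_a)$ for some $a\in\{1,2\}$, and this break repeats along $z+\mathbb Zp$. Likewise, $\eta$ has a break $(z',z'+Me_{a'})$ that repeats along $z'+\mathbb Zq$. After choosing suitable repetitions and translating horizontally, we may assume that $z=0$ and $\|z'\|\le\|p\|+\|q\|$.

For $p'\in P_H\setminus\{p\}$, write $Me_a=\alpha p+\beta p'$ with integers $\alpha,\beta$. Then $\xi(z+\beta p')\ne\xi(z)$. So $p'$ has a break on the progression from $z$ to $z+\beta p'$. In the same way, $\eta$ has a break of $p$ within a computable distance of $z'$. All these breaks lie in a ball of computable radius. ∎

Compute an integer $\rho\ge c$ large enough for two purposes:

- Proposition 10 applies with $Q_r=Q$ for all $r$, for every independent triple in $P$.
- For every $H$ as above, a point of $X$ whose balls of radius $\rho$ all have a period in $P_H$ is $P_H$-layered. This is possible by Lemma 7(b).

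Put $R=\rho+|Q|+2c|P|$. Call $P$ a *certificate* if the following two conditions hold.

1. Every ball of radius $R$ of every point of $X$ has a period in $P$.
2. For none of the planes $H$ does $X$ contain a point $x'$ as in the conclusion of Lemma 13.

**Being a certificate is semi-decidable.** In condition 1 it suffices to consider balls centred at the origin. Each condition then asserts that finitely many sets of configurations are empty, and each set is defined by a computable list of constraints on finitely many coordinates. By compactness, such a set is empty exactly when finitely many of its constraints are inconsistent.

**If $X$ has no aperiodic point, a certificate exists.** By Theorem 1, there is a finite $P$ such that every point has a period in $P$. We may take its vectors pairwise non-parallel. Condition 1 is immediate, and condition 2 follows from Lemma 11.

**If a certificate exists, $X$ has no aperiodic point.** Let $F(x)$ be a local function of radius at most $\rho$ of a point $x\in X$, and let $z\in\mathbb Z^3$. The ball $B(z,R)$ has a period $p\in P$. Write $Q=\Delta_pQ'$. Since $R\ge\rho+|Q|$, the local function $Q'F(x)$ takes the same value at $z$ and at $z+p$. Thus $QF(x)=0$, which is the hypothesis of Proposition 10.

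Now let $x\in X$, and take $P'\subseteq P$ from Lemma 7(a).

- If $P'$ has one element, that vector is a period of $x$.
- If $P'$ spans a plane $H$, then $x$ is $P_H$-layered. By Lemma 13 and condition 2, it has a period.
- If $P'$ spans $\mathbb R^3$, then $x$ has a period by Proposition 10.

Searching for a certificate over all $P$ in parallel therefore halts exactly when $X$ has no aperiodic point. ∎

## References

[BDJ] A. Ballier, B. Durand and E. Jeandel, *Structural aspects of tilings*, STACS 2008.

[CH] A. Callard and B. Hellouin de Menibus, *The aperiodic Domino problem in higher dimension*, STACS 2022, LIPIcs 219. arXiv:2202.07377.

[CV] Y. Césari and M. Vincent, *Une caractérisation des mots périodiques*, C. R. Acad. Sci. Paris 286 (1978).

[GHV] A. Grandjean, B. Hellouin de Menibus and P. Vanier, *Aperiodic points in $\mathbb Z^2$-subshifts*, ICALP 2018, LIPIcs 107. arXiv:1805.08829.

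[KS] J. Kari and M. Szabados, *An algebraic geometric approach to Nivat's conjecture*, Information and Computation 271 (2020). Earlier version: arXiv:1510.00177.
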